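# A short proof of the secondary index theorem for the universal η-invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bunke proved that the analytic and topological universal η-invariants of a torsion bordism class agree. We give a short proof of this theorem in full generality. Neither invariant changes under multiplication by the two-sphere with its Bott class. After enough such multiplications, every odd-dimensional Spin$^c$ manifold bounds together with its K-theory class. Both invariants then reduce to the same characteristic number of a closed manifold.

## 1. The theorem and its history

Let $B\to B\mathrm{Spin}^c$ be any map of spaces and $MB$ its Thom spectrum. Let $K$ be the complex K-theory spectrum and $\mathrm{Th}:K^0(B)\to K^0(MB)$ the Thom isomorphism. A class $y\in\pi_{n+1}(MB;\mathbb Q/\mathbb Z)$ defines a homomorphism

$$K^0(B)\to\pi_{n+1}(K;\mathbb Q/\mathbb Z),\qquad \phi\mapsto\langle y,\mathrm{Th}\,\phi\rangle:=(\mathrm{Th}\,\phi)_*y .$$

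This homomorphism is continuous, meaning that it vanishes on the kernel of restriction to some finite complex. Let $Q_n(MB)$ be the group of all continuous homomorphisms, modulo those defined by classes coming from $\pi_{n+1}(MB;\mathbb Q)$.

Bunke [B1, Definitions 2.3 and 3.5] defines two homomorphisms

$$\eta^{top},\ \eta^{an}:\pi_n(MB)_{tors}\to Q_n(MB).$$

For even $n$ the target is zero. So let $n$ be odd, in which case $\pi_{n+1}(K;\mathbb Q/\mathbb Z)=\mathbb Q/\mathbb Z$. Let $x\in\pi_n(MB)$ be torsion.

**The topological invariant.** Choose $\hat x\in\pi_{n+1}(MB;\mathbb Q/\mathbb Z)$ with Bockstein $\partial\hat x=x$. Then $\eta^{top}(x)$ is the class of $\phi\mapsto\langle\hat x,\mathrm{Th}\,\phi\rangle$. Two lifts differ by a rational class, so the choice does not matter.

**The analytic invariant.** Represent $x$ by a closed $B$-manifold $M$. Choose $l\ge1$ and a $B$-manifold $F:W\to B$ whose boundary is $lM$, the disjoint union of $l$ copies of $M$. Let $\overline W$ be the space obtained from $W$ by identifying these copies. The map $F$ descends to $\overline W$.

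Represent $F^*\phi\in K^0(\overline W)$ by a graded bundle $U_\phi$, for example by pulling one back from a compact part of $B$, as in [B2, §6]. Choose metrics and connections that agree on the $l$ boundary collars. Then $\eta^{an}(x)$ is the class of

$$\phi\mapsto \tfrac1l\operatorname{ind}(W,U_\phi)\in\mathbb Q/\mathbb Z .$$

Here $\operatorname{ind}$ is the index of the twisted Spin$^c$ Dirac operator with Atiyah–Patodi–Singer (APS) boundary conditions.

**Theorem 1** (Bunke [B1, Theorem 3.6]). *For every $B$ and $n$ we have $\eta^{an}=\eta^{top}$. More precisely, for odd $n$ and each $(W,F)$ as above, there is a lift $\hat x$ of $x$ such that*

$$\langle\hat x,\mathrm{Th}\,\phi\rangle=\tfrac1l\operatorname{ind}(W,U_\phi)\quad\text{in }\mathbb Q/\mathbb Z$$

*for all $\phi\in K^0(B)$ and all choices of bundles, metrics and connections.*

We do not assume that $\eta^{an}$ is well defined. This follows from the second statement.

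### Previous proofs

Bunke's proof constructs a closed $(n+2)$-manifold over a Moore space and passes to analytic K-homology. It then uses Kasparov products, invertible perturbations of the boundary operator, a relative index theorem on noncompact manifolds, an index theorem for the perturbed operators, and the APS theorem. The sequel [B2, §7] relies on the same argument.

As Bunke notes, one can instead invoke the mod $l$ index theorem of Freed and Melrose [FM]. This moves the difficulty into that theorem. Its proofs use pseudodifferential operators on manifolds with boundary [FM], operator algebras and analytic K-homology [H, R, D], or analytic localisation along embeddings [Z]. Several of them treat more general operators than are needed here.

A closely related theorem identifies the reduced η-invariant with a pushforward in differential K-theory. It is due to Klonoff [K], and was extended to families by Freed and Lott [FL] using adiabatic limits and the Bismut–Zhang embedding formula.

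For stably almost complex manifolds there is an easier route, because in odd dimensions they bound together with any bundle. Simons and Sullivan [SS, §§1–2] use this to cap off $\mathbb Z/l$-manifolds. The idea goes back to the treatment of the $e$-invariant in [APS, II, Theorem 4.14]. It does not apply directly here, since odd-dimensional Spin$^c$ manifolds need not bound [St, Chapter XI].

### What is new

The contribution is a proof of Theorem 1, for arbitrary $B$ and including 2-torsion, by capping off after taking Cartesian products with $S^2$. The only analysis needed beyond the APS theorem, on which Bunke's construction of $\eta^{an}$ already rests, is separation of variables on $M\times S^2$.

The proof uses no operator algebras, no noncompact index theory, and no analysis of embeddings or nontrivial fibre bundles. It uses no result of [B1] or [FM]. The required case of the mod $l$ index theorem is proved in Section 4.

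The ingredients are classical. The flag manifold argument in Lemma 2 follows [AH2, A], the product formula for η goes back to [APS, III], and the capping construction appears in [SS]. The overall pattern is that of bordism proofs of the index theorem, such as [BvE]. As I recall it, Klonoff's argument also reduces to the bounding case. I have not been able to compare the details, and I claim no priority for Proposition 3 by itself.

## 2. Conventions and quoted results

Manifolds are compact. Boundaries are oriented so that Stokes' formula holds, and Bocksteins carry the sign of the usual connecting homomorphism on chains. Spin$^c$ structures on the tangent bundle and on the stable normal bundle determine each other.

Unless stated otherwise, a *bundle* is a graded complex vector bundle $U=U^+\oplus U^-$, with class $[U]=[U^+]-[U^-]$. Each invariant of $U$ below is the difference of the invariants of $U^+$ and $U^-$.

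A *geometry* on a Spin$^c$ manifold $X$ with a bundle $U$ consists of a Riemannian metric, a Spin$^c$ connection lifting the Levi-Civita connection, and Hermitian metrics and unitary connections on $U^\pm$. All of these are products near the boundary. For even-dimensional $X$, put

$$I(X,U)=\int_X\mathrm{Td}(X)\wedge\mathrm{ch}(U),$$

where $\mathrm{Td}=\hat A\,e^{c_1/2}$ is the Spin$^c$ Todd form. For closed odd-dimensional $M$ and an ungraded bundle $V$, with twisted Dirac operator $D$, put

$$\xi(M,V)=\xi(D)=\tfrac12\big(\eta(D)+\dim\ker D\big).$$

We use the Pontryagin–Thom construction, Bott periodicity, and the multiplicative Thom classes of Spin$^c$ bundles [ABS] with their Thom isomorphisms. We also quote three results.

**(APS)** [APS, I, Theorem 3.10 and §4]. For even-dimensional $X$,
$$\operatorname{ind}(X,U)=I(X,U)-\xi(\partial X,U|_{\partial X}).$$

**(RR)** [AH1]. Let $Y\subset\mathbb R^d$ be a closed Spin$^c$ manifold, with $d$ and $\dim Y$ even. Let $c:S^d\to Y^\nu$ be the collapse onto the Thom space of the normal bundle. Then
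$$c^*\mathrm{Th}[U]=I(Y,U)\quad\text{in }\widetilde K^0(S^d)=\mathbb Z .$$
This is a topological statement, obtained from the Chern character of the Thom class.

**(Flag)** [BH, §22]. If $G$ is a compact connected Lie group with maximal torus $T$, then $G/T$ has a $G$-invariant complex structure with Todd genus $1$.

Give $S^2$ its bounding spin structure. Let $\beta$ be the graded bundle on $S^2$ whose even part is the line bundle of degree one and whose odd part is the trivial line bundle. It represents the Bott class, and

$$\operatorname{ind}(S^2,\beta)=I(S^2,\beta)=1. \tag{1}$$

## 3. Odd-dimensional manifolds bound after Bott stabilisation

Here $K_*(X)=\pi_*(K\wedge X_+)$ denotes homotopy-theoretic K-homology.

**Lemma 2.** *If $G$ is a compact connected Lie group and $n$ is odd, then $K_n(BG)=0$.*

*Proof.* Embed $G$ in a unitary group, and write $EG$ as an increasing union of compact Stiefel manifolds $E_j$. Every class in $K_n(BG)$ comes from some $X=E_j/G$. Consider the bundle

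$$p:X'=E_j/T\to X$$

with fibre $G/T$. The composite $X'\to X\to BG$ factors through $BT\simeq(\mathbb{CP}^\infty)^{\dim T}$. This space has only even cells, so $K_n(BT)=0$. It therefore suffices to show that $p_*:K_n(X')\to K_n(X)$ is onto.

Embed $X'$ in $X\times\mathbb R^{2s}$ over $X$. The normal bundle $\nu$ is complementary to the vertical tangent bundle, which is complex by (Flag). Hence $\nu$ has a Thom class $u\in\widetilde K^0((X')^\nu)$. Let

$$c:X_+\wedge S^{2s}\to (X')^\nu$$

be the fibrewise collapse. Use Bott periodicity to identify the reduced K-homology and K-cohomology of $X_+\wedge S^{2s}$ with the corresponding groups of $X$. Since $c$ is fibrewise, naturality of the cap product gives

$$p_*(u\cap c_*z)=c^*u\cap z\qquad\text{for } z\in K_n(X).$$

Applying (RR) to a fibre and using (Flag), we see that $c^*u\in K^0(X)$ has rank $1$. Classes of rank zero on a finite complex are nilpotent, so $c^*u$ is a unit. Thus $p_*$ is onto. ∎

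**Proposition 3.** *Let $M$ be a closed Spin$^c$ manifold of odd dimension $n$, and let $\psi\in K^0(M)$. For some $k$, the manifold $M\times(S^2)^k$ bounds a Spin$^c$ manifold over which the class $\psi\boxtimes\beta^{\boxtimes k}$ extends.*

*Proof.* Write $\Omega_*$ for Spin$^c$ bordism and $\mathbb K=\mathbb Z\times BU$. Then

$$\Omega_*(\mathbb K)=\widetilde\Omega_*(\mathbb K)\oplus\Omega_*(\mathrm{pt})$$

is the bordism group of Spin$^c$ manifolds equipped with a K-theory class.

The even spaces of the spectrum $K$ are all $\mathbb K$. The structure map $\mathbb K\wedge S^2\to\mathbb K$ classifies the exterior product with $\beta$. Therefore

$$\pi_n(M\mathrm{Spin}^c\wedge K)=\operatorname*{colim}_k\ \widetilde\Omega_{n+2k}(\mathbb K),$$

with transition maps induced by $(N,\chi)\mapsto(N\times S^2,\chi\boxtimes\beta)$. On the other hand, the Thom isomorphism and Lemma 2 give

$$\pi_n(M\mathrm{Spin}^c\wedge K)\cong K_n(B\mathrm{Spin}^c)=\operatorname*{colim}_r K_n(B\mathrm{Spin}^c(r))=0 .$$

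So for some $k\geq1$ the reduced component of $[M\times(S^2)^k,\psi\boxtimes\beta^{\boxtimes k}]$ vanishes. Its component in $\Omega_*(\mathrm{pt})$ also vanishes, because $S^2$ bounds. ∎

## 4. The index modulo $l$

Let $W$ be an even-dimensional Spin$^c$ manifold with an identification $\partial W=lM$. Let $U$ be a bundle on $\overline W$, and put $V=U|_M$. Fix a geometry that agrees on the $l$ collars. We define two elements of $\mathbb Q/\mathbb Z\subset\mathbb R/\mathbb Z$.

**The analytic index** is

$$a(W,U):=\tfrac1l\operatorname{ind}(W,U)=\tfrac1l I(W,U)-\xi(M,V)\pmod{\mathbb Z}. \tag{2}$$

The second equality is (APS).

**The topological index** is defined by a collapse map, as in [FM]. Take an even integer $d\ge 2\dim W+2$. In $\mathbb R^d$, consider the half-spaces and slabs

$$H_\pm=\{\pm x_1\ge0\},\qquad A_j=\{x_1=0,\ j-1<x_2<j\}\quad(1\le j\le l).$$

Embed $M$ in $A_1$. Embed $W$ in $H_-$, as a product near the boundary, so that the $j$-th copy of $M$ is the translate of $M$ in $A_j$.

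The one-point compactification of $H_-$ is a $d$-disc. In its boundary, identify the slabs by translation and collapse their complement to the base point. The result is the Moore space

$$P=S^{d-1}\cup_l e^d,\qquad S^{d-1}=A_1\cup\{\infty\}.$$

Orient $e^d$ by $\mathbb R^d$, and orient $A_1$ as part of $\partial H_-$. The cellular boundary of $e^d$ is then $l[S^{d-1}]$. Let $i:S^{d-1}\to P$ be the inclusion and $q:P\to P/S^{d-1}=S^d$ the quotient map. The exact sequence of this cofibration is

$$\mathbb Z\xrightarrow{\ l\ }\mathbb Z=\widetilde K^0(S^d)\xrightarrow{\ q^*\ }\widetilde K^0(P)\to0 .$$

The normal bundle $\nu$ of $W$ descends to a Spin$^c$ bundle of even rank on $\overline W$. Choose a tubular neighbourhood whose $l$ boundary pieces lie in the slabs and are translates of one another. It gives a collapse map $c:P\to\overline W^{\,\nu}$. By the exact sequence, there is an integer $m$, unique modulo $l$, such that

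$$c^*\mathrm{Th}[U]=q^*m. \tag{3}$$

Put $t(W,U):=m/l\in\mathbb Q/\mathbb Z$.

**Theorem 4** (the Freed–Melrose theorem for twisted Dirac operators). *For every choice of geometry and embedding, $a(W,U)=t(W,U)$.*

*Proof.* **Step 1: neither side changes when $(W,U)$ is replaced by $(W\times S^2,U\boxtimes\beta)$.**

Use the product geometry and the product embedding, with $S^2\subset\mathbb R^4$. The condition on $d$ is preserved. The new Moore space is $P\wedge S^4$, and the new collapse map is the smash product of the collapse maps of $W$ and $S^2$. Thom classes are multiplicative, so (RR) and (1) show that $m$ is unchanged. Hence $t$ is unchanged.

The integral $I$ is multiplicative, so it is also unchanged. By (1) and (2), it remains to prove that, for any bundle $E$ on $S^2$,

$$\xi(M\times S^2,V\boxtimes E)\equiv\xi(M,V)\cdot\operatorname{ind}(S^2,E)\pmod{\mathbb Z}. \tag{4}$$

By additivity we may take $V$ and $E$ ungraded. Let $D_1$ and $D_2$ be the twisted Dirac operators on $M$ and $S^2$. Let $\gamma$ be the chirality operator on $S^2$, so that $\gamma D_2=-D_2\gamma$. The Dirac operator of the product satisfies

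$$D=D_1\otimes\gamma+1\otimes D_2,\qquad D^2=D_1^2\otimes1+1\otimes D_2^2 .$$

It anticommutes with the skew-adjoint operator $J=1\otimes\gamma D_2$. Both operators preserve $\ker J$ and its orthogonal complement.

On the complement we have $D^2>0$, and $J$ maps the $\lambda$-eigenspace of $D$ injectively into the $(-\lambda)$-eigenspace for every $\lambda$. The spectrum there is symmetric and omits zero, so it contributes nothing to $\xi$.

The space $\ker J$ is the tensor product of the space of twisted spinors on $M$ with $\ker D_2$. Let $h_\pm$ be the dimensions of the $\pm1$-eigenspaces of $\gamma$ on $\ker D_2$. On $\ker J$, the operator $D$ is the sum of $h_+$ copies of $D_1$ and $h_-$ copies of $-D_1$. Since

$$\xi(-D_1)=-\xi(D_1)+\dim\ker D_1\qquad\text{and}\qquad h_+-h_-=\operatorname{ind}(S^2,E),$$

formula (4) follows.

**Step 2: capping off.**

By Proposition 3 and repeated use of Step 1, we may assume that $M=\partial Z$ for a Spin$^c$ manifold $Z$ over which $[V]$ extends.

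Adding the same bundle with connection on $\overline W$ to both $U^+$ and $U^-$ changes neither $a$ nor $t$. In this way we first make $U^-$ trivial as a vector bundle. Then both classes $[V^\pm]$ extend over $Z$. After adding a large trivial bundle, the bundles $V^\pm$ themselves extend.

Extend the geometry over $Z$ as well, and denote the extended bundle again by $U$. Form the closed Spin$^c$ manifold

$$Y=W\cup_{lM}l(-Z).$$

By (APS) on $Z$, we have $\xi(M,V)\equiv I(Z,U)$ modulo $\mathbb Z$. So (2) becomes

$$a(W,U)=\tfrac1l I(W,U)-I(Z,U)=\tfrac1l I(Y,U)\pmod{\mathbb Z}. \tag{5}$$

**Step 3: the topological index is the same number.**

Embed $-Z$ in $[0,\infty)\times A_1\subset H_+$, as a product near the boundary, extending the embedding of $M$. Its $l$ translates, together with $W$, give an embedding $Y\subset\mathbb R^d$.

Let $C$ be the one-point compactification of $[0,\infty)\times A_1$, and put $P'=P\cup_{S^{d-1}}C$. Collapse $P'$ onto the Thom space of the normal bundle over $\overline W\cup_M(-Z)$, extending $c$. Pulling back $\mathrm{Th}[U]$ gives a class $\tau\in\widetilde K^0(P')$ with $\tau|_P=c^*\mathrm{Th}[U]$.

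The space $C$ is a cone, so the quotient map $\rho:P'\to P'/C=S^d$ is a homotopy equivalence. Write $\tau=\rho^*m$ with $m\in\mathbb Z$. Since $\rho|_P=q$, this integer satisfies (3).

Now define $g:S^d=\mathbb R^d\cup\{\infty\}\to P'$ as follows. On $H_-$ it is the quotient map to $P$. It translates each $[0,\infty)\times A_j$ onto $[0,\infty)\times A_1$, and sends everything else to the base point.

By construction, $g^*\tau$ is the pullback of $\mathrm{Th}[U]$ under the collapse map of $Y$. Hence $g^*\tau=I(Y,U)$ by (RR). The composite $\rho g$ just collapses $H_+\cup\{\infty\}$ to a point, so it has degree one. Therefore

$$m=g^*\rho^*m=g^*\tau=I(Y,U).$$

Thus $t(W,U)=\frac1l I(Y,U)$ modulo $\mathbb Z$, which equals $a(W,U)$ by (5). ∎

## 5. Proof of Theorem 1

For even $n$ there is nothing to prove. Let $n$ be odd, and let $x$, $M$ and $(W,F)$ be as in Section 1. Embed $W$ as in Section 4.

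The normal $B$-structure of $W$ agrees on the $l$ copies of $M$, so it descends to $\overline W$. Composing the induced map of Thom spectra with the collapse $c$ gives

$$w:\Sigma^\infty P\to\Sigma^{d-n-1}MB .$$

We suppress the even shift $d-n-1$. The restriction $w\circ i$ is the Pontryagin–Thom map of $M$, and Thom classes are natural. Hence

$$w_*[i]=x,\qquad w^*\mathrm{Th}\,\phi=c^*\mathrm{Th}[U_\phi]\quad\text{for all }\phi\in K^0(B). \tag{6}$$

The stable class $[i]\in\pi^s_{d-1}(P)$ is killed by $l$. So $[i]=\partial z$ for some $z\in\pi^s_d(P;\mathbb Q/\mathbb Z)$.

The Hurewicz image of $z$ is represented by a cellular chain $r\,e^d$, with $r\in\mathbb Q$ and $lr\in\mathbb Z$. Its Bockstein is $lr[S^{d-1}]$, and this must equal $[S^{d-1}]$ in $H_{d-1}(P)=\mathbb Z/l$. Thus $r\equiv1/l$ modulo $\mathbb Z$, and

$$q_*z=\tfrac1l\quad\text{in }\ \pi_d^s(S^d;\mathbb Q/\mathbb Z)=H_d(S^d;\mathbb Q/\mathbb Z)=\mathbb Q/\mathbb Z. \tag{7}$$

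Put $\hat x=w_*z$. This class does not depend on $\phi$, and $\partial\hat x=x$ by (6). Given $\phi$, let $m$ be the integer in (3) for the bundle $U_\phi$. Then (6), (7) and Theorem 4 give, in $\mathbb Q/\mathbb Z$,

$$\langle\hat x,\mathrm{Th}\,\phi\rangle=\langle z,q^*m\rangle=\langle q_*z,m\rangle=\frac ml=t(W,U_\phi)=\tfrac1l\operatorname{ind}(W,U_\phi).$$

As functions of $\phi$, the left side represents $\eta^{top}(x)$ and the right side represents $\eta^{an}(x)$. ∎

## References

[A] M. F. Atiyah, *Bott periodicity and the index of elliptic operators*, Quart. J. Math. Oxford 19 (1968), 113–140.

[ABS] M. F. Atiyah, R. Bott and A. Shapiro, *Clifford modules*, Topology 3, suppl. 1 (1964), 3–38.

[AH1] M. F. Atiyah and F. Hirzebruch, *Riemann–Roch theorems for differentiable manifolds*, Bull. Amer. Math. Soc. 65 (1959), 276–281.

[AH2] M. F. Atiyah and F. Hirzebruch, *Vector bundles and homogeneous spaces*, Proc. Sympos. Pure Math. 3 (1961), 7–38.

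[APS] M. F. Atiyah, V. K. Patodi and I. M. Singer, *Spectral asymmetry and Riemannian geometry I, II, III*, Math. Proc. Cambridge Philos. Soc. 77 (1975), 43–69; 78 (1975), 405–432; 79 (1976), 71–99.

[B1] U. Bunke, *On the topological contents of η-invariants*, Geom. Topol. 21 (2017), 1285–1385; arXiv:1103.4217.

[B2] U. Bunke, *The universal η-invariant for manifolds with boundary*, arXiv:1403.2030.

[BH] A. Borel and F. Hirzebruch, *Characteristic classes and homogeneous spaces II*, Amer. J. Math. 81 (1959), 315–382.

[BvE] P. Baum and E. van Erp, *K-homology and Fredholm operators I: Dirac operators*, arXiv:1604.03502.

[D] R. J. Deeley, *Geometric K-homology with coefficients I, II*, arXiv:1101.0697 and arXiv:1101.0703.

[FL] D. S. Freed and J. Lott, *An index theorem in differential K-theory*, Geom. Topol. 14 (2010), 903–966.

[FM] D. S. Freed and R. B. Melrose, *A mod k index theorem*, Invent. Math. 107 (1992), 283–299.

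[H] N. Higson, *An approach to Z/k-index theory*, Internat. J. Math. 1 (1990), 189–210.

[K] K. Klonoff, *An index theorem in differential K-theory*, Ph.D. thesis, University of Texas at Austin, 2008.

[R] J. Rosenberg, *Groupoid C\*-algebras and index theory on manifolds with singularities*, Geom. Dedicata 100 (2003), 65–84.

[SS] J. Simons and D. Sullivan, *Characters for complex bundles and their connections*, arXiv:1803.07129.

[St] R. E. Stong, *Notes on Cobordism Theory*, Princeton University Press, 1968.

[Z] W. Zhang, *On the mod k index theorem of Freed and Melrose*, J. Differential Geom. 43 (1996), 198–206.
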